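# Universality of maximizing measures and the Dini threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shinoda proved that on a mixing subshift of finite type, a uniformly dense set of continuous functions has uncountably many fully supported ergodic maximizing measures of positive entropy. We determine the regularity at which this phenomenon stops. For a class of systems that includes these subshifts, β-shifts, expanding maps and mixing hyperbolic sets, it holds in the little space $c^\omega$, in the norm of that space, if and only if the modulus $\omega$ is not Dini. In that case every nonempty open set of functions realizes every metrizable Choquet simplex as the exact set of maximizing measures. All these measures can be taken fully supported, with any admissible entropy function below an optimal bound. For arbitrary systems and the uniform norm, we replace Shinoda's connectedness hypothesis by a necessary and sufficient condition.

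## 1. Introduction

Let $T$ be a continuous self-map of a compact metric space $(X,d)$, with $\operatorname{diam}X\le1$. Let $M$ be the simplex of invariant Borel probability measures, $M_e$ the set of ergodic ones, and $h(\mu)$ the entropy of $\mu$. For $\varphi\in C(X)$ put
$$\mu(\varphi)=\int\varphi\,d\mu,\qquad \beta(\varphi)=\max_{\mu\in M}\mu(\varphi),\qquad M_{\max}(\varphi)=\{\mu\in M:\mu(\varphi)=\beta(\varphi)\}.$$

### 1.1. Known results

Under specification, a generic continuous function has a unique maximizing measure, which has full support and zero entropy (Bousch–Jenkinson, Brémont, Morris; see [Mo10]). In contrast, Shinoda [Sh] proved the following.

* **(A)** If $M_e$ is arcwise connected and not a point, a dense set of $\varphi\in C(X)$ has uncountably many ergodic maximizing measures.
* **(B)** On a mixing subshift of finite type, these measures can be taken with full support and positive entropy.

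Shinoda, Takahasi and Yamamoto [STY1] extended (B) to positive-entropy subshifts with entropy-dense ergodic measures and zero obstruction entropy to specification. They also proved a local version with a lower bound on the entropy, and treated the Dyck–Motzkin shifts in [STY2]. Hou, Lin and Tian [HLT] obtained, on transitive subshifts of finite type, uncountably many fully supported ergodic maximizing measures with pairwise distinct entropies. All these density theorems concern the uniform norm, and they describe only a subset of $M_{\max}(\varphi)$.

Shinoda noted that the perturbation fails in the Lipschitz norm, where periodic orbits lock [YH]. Intermediate regularity has recently been studied for other questions. Jiang, Li and Sun [JLS] showed that typical periodic optimization can fail for Dini potentials, and found regularity thresholds for freezing. The sharpness of the Dini condition for the Mañé lemma and the Livšic theorem is the subject of [JZZ, JZ]. Explicit continuous functions uniquely maximized by Haar measure are constructed in [HJLZ].

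### 1.2. Definitions

A *modulus* is a continuous, nondecreasing, concave function $\omega:[0,1]\to[0,\infty)$ with $\omega(0)=0$ and $\omega(t)/t\to\infty$ as $t\to0$. It is *Dini* if $\int_0^1\omega(t)\,dt/t<\infty$, or equivalently if $\sum_k\omega(2^{-k})<\infty$. Put
$$\operatorname{osc}_\varphi(t)=\sup_{d(x,y)\le t}|\varphi(x)-\varphi(y)|,\qquad |\varphi|_\omega=\sup_{x\ne y}\frac{|\varphi(x)-\varphi(y)|}{\omega(d(x,y))},$$
and $\|\varphi\|_\omega=\|\varphi\|_\infty+|\varphi|_\omega$. Let $C^\omega$ be the Banach space of functions of finite norm. Let $c^\omega$ be the closed subspace on which $\operatorname{osc}_\varphi(t)=o(\omega(t))$ as $t\to0$. By Lemma 3.1, $c^\omega$ is the closure of the Lipschitz functions in $C^\omega$.

Call $(X,T)$ *hyperbolic-like* if it satisfies the following three conditions.

* **(H1)** $X$ is infinite, $T$ is Lipschitz, and periodic points are dense.
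* **(H2)** There are $\varepsilon_0,C_0>0$ and $\theta\in(0,1)$ such that, if $d(T^jx,T^jy)\le\varepsilon_0$ for $0\le j\le n$, then $d(T^jx,T^jy)\le C_0\theta^{\min(j,n-j)}$ for these $j$.
* **(H3)** There is an integer $\tau\ge1$ with the following property. Say that $y$ *traces* the segment $(x,n)$ if
$$\#\{0\le j<n:d(T^jx,T^jy)>2^{-k}\}\le\tau k\quad\text{for all integers }k\ge1.$$
For all segments $(x_1,n_1),\dots,(x_r,n_r)$ with $n_i\ge\tau$, there is $y$ with $T^{n_1+\dots+n_r}y=y$ such that $T^{n_1+\dots+n_{i-1}}y$ traces $(x_i,n_i)$ for each $i$.

Examples are infinite mixing subshifts of finite type and sofic shifts (one- or two-sided), all β-shifts, smooth expanding maps of compact connected manifolds, and infinite mixing locally maximal hyperbolic sets. See §2.2.

An *entropy simplex* is a pair $(K,\eta)$, where $K$ is a nonempty metrizable Choquet simplex and $\eta:K\to[0,\infty)$ is affine and upper semicontinuous. If $h$ is finite and upper semicontinuous, then $(M_{\max}(\varphi),h)$ is always an entropy simplex.

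We say that $\varphi$ *realizes* $(K,\eta)$ if there is an affine homeomorphism $f:K\to M_{\max}(\varphi)$ such that
$$h(f(z))=\eta(z)\quad\text{and}\quad\operatorname{supp}f(z)=X\qquad\text{for all }z\in K.$$

Let $\mathfrak B$ be a Banach space continuously included in $C(X)$. For a nonempty open set $\mathcal U\subset\mathfrak B$, put
$$h^*(\mathcal U)=\sup\{h(\mu):\varphi\in\mathcal U,\ \mu\in M_{\max}(\varphi)\}.$$
We call $\mathfrak B$ **universal** if, for every such $\mathcal U$, we have $h^*(\mathcal U)>0$ and every entropy simplex with $\max\eta<h^*(\mathcal U)$ is realized by some $\varphi\in\mathcal U$.

The bound is optimal, since by definition no entropy simplex with $\max\eta>h^*(\mathcal U)$ is realized in $\mathcal U$.

### 1.3. New results

**Theorem 1.** *Let $(X,T)$ be hyperbolic-like and let $\omega$ be a modulus. The following are equivalent.*

* *(a) $\omega$ is not Dini.*
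* *(b) $c^\omega$ is universal.*
* *(c) A dense set of functions in $c^\omega$ has uncountably many fully supported ergodic maximizing measures of positive entropy.*
* *(d) A dense set of functions in $c^\omega$ has more than one maximizing measure.*

*Moreover, the analogue of (d) in $C^\omega$ fails for every modulus $\omega$.*

For example, (B) holds in the space of functions on the shift whose $n$-th variation is $o(1/(n\log n))$, with its own norm. It fails for $o(1/(n\log^2n))$. Since $c^\omega$ is densely and continuously included in $C(X)$, statement (c) implies (B).

For the uniform norm we obtain the optimal form of (A), and a strengthening of [STY1, Theorem B].

**Theorem 2.** *For any continuous map of a compact metric space, the following are equivalent.*

* *(a) $M_e$ has no isolated point.*
* *(b) For a dense set of $\varphi\in C(X)$, the ergodic maximizing measures form a Cantor set.*
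* *(c) A dense set of $\varphi\in C(X)$ has more than one maximizing measure.*

Ergodic measures are *entropy-dense* if, for every $\mu\in M$ and $\varepsilon>0$, every neighbourhood of $\mu$ contains an ergodic measure of entropy greater than $h(\mu)-\varepsilon$.

**Theorem 3.** *Suppose that $0<h_{\rm top}(T)<\infty$, that $h$ is upper semicontinuous, that ergodic measures are entropy-dense, that zero-entropy measures are dense in $M$, and that some invariant measure has full support. Then $C(X)$ is universal.*

Theorem 3 applies to all hyperbolic-like systems and to all subshifts in [STY1, Theorem B]. See the end of §7.

**Corollary 4.** *Let $\mathfrak B$ be $c^\omega$ as in Theorem 1 with $\omega$ not Dini, or $C(X)$ as in Theorem 3.*

1. *Let $P$ be a nonempty Polish space. For a dense set of $\varphi\in\mathfrak B$, the set of ergodic maximizing measures is homeomorphic to $P$, and all its elements have full support and the same positive entropy.*
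2. *For a dense set of $\varphi\in\mathfrak B$, the ergodic maximizing measures form an arc of fully supported measures with pairwise distinct positive entropies.*
3. *A generic $\varphi\in\mathfrak B$ has a unique maximizing measure, which has full support and zero entropy.*

To my knowledge, the implication (a)⇒(c) of Theorem 1 is the first version of (B) in a norm stronger than the uniform one, and universality is new even for $C(X)$ on the full shift. We do not prescribe the isomorphism types of the measures. In particular, we do not claim the Bernoulli property obtained in the uniform setting in [Sh, STY2].

The main new tool is Proposition 3.2. Truncating Birkhoff averages at a single time scale gives a perturbation that is only uniformly small. When $\omega$ is not Dini, a suitable convex combination of truncations over many scales is small in $\|\cdot\|_\omega$.

## 2. Preliminaries

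Write $S_n\varphi=\sum_{j<n}\varphi\circ T^j$ and $e_n(x)=\frac1n\sum_{j<n}\delta_{T^jx}$. For compact $Y$ with $TY\subset Y$, let $M(Y)=\{\nu\in M:\nu(Y)=1\}$. We metrize the weak\* topology on probability measures by
$$D(\mu,\nu)=\sup\{|\mu(g)-\nu(g)|:\operatorname{Lip}g\le1\}.$$
This metric is jointly convex and bounded by $1$.

### 2.1. Results used

We use the variational principle, the affinity of entropy, and the fact that $h(\mu)$ is the average of the entropies of the ergodic components of $\mu$. We also use the following.

**(S1)** $M_{\max}(\varphi)$ is a closed face of $M$, and almost every ergodic component of a maximizing measure is maximizing. The set $\{(\varphi,\mu):\mu\in M_{\max}(\varphi)\}$ is closed. Hence $\{\varphi:M_{\max}(\varphi)\subset V\}$ is open for every open $V\subset M$.

**(S2)** (Katok [Ka]; the proof does not use invertibility.) Let $\mu$ be ergodic. Let $N_\mu(n,r)$ be the least number of balls of radius $r$ in the metric $\max_{j<n}d(T^jx,T^jy)$ that cover a set of measure at least $1/4$. Then
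$$h(\mu)=\lim_{r\to0}\liminf_{n\to\infty}\tfrac1n\log N_\mu(n,r).$$

**(S3)** (Lazar–Lindenstrauss [LL].) Every metrizable Choquet simplex is affinely homeomorphic to the inverse limit of a sequence of finite-dimensional simplices with surjective affine bonding maps.

**(S4)** (Edwards; see [Al, §II.3].) On a Choquet simplex, let $a_1\le a_2$ be bounded functions, with $a_1$ convex and upper semicontinuous, and $a_2$ concave and lower semicontinuous. Then some continuous affine function lies between them.

**(S5)** (Phelps [Ph], Jenkinson [Je].) Every continuous affine function on $M$ has the form $\mu\mapsto\mu(g)$ with $g\in C(X)$. For every nonempty compact $\mathcal E\subset M_e$ there is $\chi\in C(X)$ with $M_{\max}(\chi)=\overline{\operatorname{conv}}\,\mathcal E$.

Under (H2), if $d(T^jx,T^jy)\le\varepsilon_0$ for all $j\ge0$, then $d(T^jx,T^jy)\le C_0\theta^j$. For each $x$, the set of such $y$ therefore has zero topological entropy, so $T$ is entropy-expansive. By [Bo, Mi], a hyperbolic-like system has finite topological entropy and upper semicontinuous $h$.

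### 2.2. The examples

Give subshifts the metric $2^{-\min\{|i|:x_i\ne y_i\}}$. Conditions (H1) and (H2) are standard in all the examples, so we check (H3).

In the symbolic examples there is $t$ such that any finite list of admissible words of length greater than $t$ can be concatenated periodically after changing at most $t$ letters in each word. For mixing subshifts of finite type and mixing sofic shifts, replace the last $t$ letters by a connecting word. For β-shifts, replace the last nonzero letter, if there is one, by $0$.

A distance greater than $2^{-k}$ can then occur only fewer than $k$ steps from a changed letter or from an end of the word. So (H3) holds with $\tau=2(t+1)$.

In the smooth examples, Bowen's specification property gives a constant $t$ and a point of the required period that $\varepsilon_0$-shadows each segment except during its last $t$ steps. By (H2), the distance exceeds $2^{-k}$ at no more than $t+O(k)$ times in each segment. This is (H3).

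## 3. A multiscale perturbation

We repeatedly use that $\omega(t)/t$ is nonincreasing. Put
$$A_n=\sum_{k=0}^{n-1}\omega(2^{-k}).$$

**Lemma 3.1.** *For $\varphi\in c^\omega$ there are Lipschitz functions $\varphi_m\le\varphi$ and numbers $\delta_m\to0$ such that*
$$\|\varphi-\varphi_m\|_\infty\le\delta_m\omega(2^{-m}),\qquad|\varphi-\varphi_m|_\omega\le2\delta_m,\qquad\operatorname{Lip}\varphi_m\le\delta_m2^m\omega(2^{-m}).$$

*Proof.* Let $r=2^{-m}$, $s_m=\omega(r)/r$, and
$$\delta_m=\sup_{0<t\le1}\frac{\operatorname{osc}_\varphi(t)}{\max\{\omega(t),s_mt\}}.$$
Since $\operatorname{osc}_\varphi=o(\omega)$ and $s_m\to\infty$, we have $\delta_m\to0$. Also $\max\{\omega(t),s_mt\}\le\omega(r)+s_mt$. Therefore the $\delta_ms_m$-Lipschitz function
$$\varphi_m(x)=\inf_y\big(\varphi(y)+\delta_ms_m\,d(x,y)\big)$$
satisfies $0\le\varphi-\varphi_m\le\delta_m\omega(r)$.

Consider two points at distance $t$. If $t\ge r$, the values of $\varphi-\varphi_m$ at these points differ by at most $\delta_m\omega(t)$. If $t<r$, then $s_mt\le\omega(t)$, so each of $\varphi$ and $\varphi_m$ varies by at most $\delta_m\omega(t)$. ∎

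**Proposition 3.2.** *Let $T$ be Lipschitz, let $\omega$ be a non-Dini modulus, and let $\varphi\in c^\omega$. Suppose that $0\le R_n=o(A_n)$ and that $S_m\varphi\le R_n$ on $X$ whenever $1\le m\le n$. Given $\varepsilon>0$, the following holds for all large $n$.*

*If $Y$ is nonempty and compact, $TY\subset Y$, and*
$$S_m\varphi\ge-R_n\ \text{ on }Y\qquad(1\le m\le n),$$
*then there is a Lipschitz function $\psi$ with $\|\psi-\varphi\|_\omega<\varepsilon$ and $M_{\max}(\psi)=M(Y)$.*

*Proof.* **Weights.** Let $\lambda\ge2$ be a Lipschitz constant for $T$, and choose an integer $\kappa$ with $2^\kappa\ge4\lambda$. Put
$$b_m=\omega(2^{-\kappa m}),\qquad B_n=b_1+\dots+b_n.$$
By monotonicity, $A_n\le\kappa(\omega(1)+B_n)$. Since $A_n\to\infty$, we get $B_n\to\infty$ and $A_n=O(B_n)$.

For fixed $n$, set $w_m=(b_m-b_{m+1})/B_n$ for $1\le m<n$, and $w_n=b_n/B_n$. These weights are nonnegative, and
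$$\sum_{m=j}^nw_m=\frac{b_j}{B_n}\quad(1\le j\le n),\qquad\sum_{m=1}^nmw_m=1.\tag{1}$$

**Truncations.** Take $\varphi_m$ and $\delta_m$ from Lemma 3.1, and put
$$Q_n=R_n+\max_{m\le n}\delta_mA_m.$$
Since $\delta_m\to0$ and $A_n\uparrow\infty$, we have $Q_n=o(B_n)$. For $m\le n$ define
$$G_m=\max\{S_m\varphi_m,-Q_n\}.$$
We have $\varphi_m\le\varphi$ and $m\|\varphi-\varphi_m\|_\infty\le\delta_mA_m$. Hence
$$|G_m|\le Q_n,\qquad G_m\ge S_m\varphi_m\ \text{ on }X,\qquad G_m=S_m\varphi_m\ \text{ on }Y.\tag{2}$$
Moreover $\operatorname{Lip}G_m\le L(2\lambda)^m$, where $L=\omega(1)\sup_m\delta_m$. Define
$$G=\sum_{m=1}^nw_mG_m,\qquad\psi_0=\sum_{m=1}^nmw_m\varphi_m-G.$$
By invariance and (2), every $\nu\in M$ satisfies
$$\nu(\psi_0)=\sum_{m=1}^nw_m\,\nu(S_m\varphi_m-G_m)\le0,\quad\text{with equality if }\nu\in M(Y).\tag{3}$$

**The norm estimate.** By (1) and (2), $\|G\|_\infty\le Q_nb_1/B_n\to0$.

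Let $t=d(x,y)>0$, and let $j\ge1$ be least with $2^{-\kappa j}\le t$. The terms with $m\ge j$, if there are any, contribute to $|G(x)-G(y)|$ at most
$$2Q_nb_j/B_n\le2Q_n\omega(t)/B_n.$$
For $1\le m<j$ we have $2^{-\kappa m}>t$, so $b_m\le2^{-\kappa m}\omega(t)/t$. The $m$-th term then contributes at most
$$\frac{b_m}{B_n}\,L(2\lambda)^m\,t\le\frac{L\,2^{-m}\omega(t)}{B_n}.$$
Summing gives $|G|_\omega\le(2Q_n+L)/B_n\to0$.

Next, by (1),
$$\Big\|\varphi-\sum_{m=1}^nmw_m\varphi_m\Big\|_\omega\le\sum_{m=1}^nmw_m\|\varphi-\varphi_m\|_\omega.$$
The right side tends to $0$. Indeed, the weights $mw_m$ sum to $1$, each fixed one tends to $0$ as $n\to\infty$, and $\|\varphi-\varphi_m\|_\omega\to0$.

Thus $\|\psi_0-\varphi\|_\omega<\varepsilon$ for all large $n$. Note that $\psi_0$ does not depend on $Y$. Put $\psi=\psi_0-\gamma\operatorname{dist}(\cdot,Y)$, with $\gamma>0$ so small that $\|\psi-\varphi\|_\omega<\varepsilon$. By (3), $M_{\max}(\psi)=M(Y)$. ∎

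## 4. Invariant sets with controlled Birkhoff sums

In this section $(X,T)$ is hyperbolic-like and $\varphi\in C(X)$ satisfies $\beta(\varphi)=0$. Put
$$E_n=1+\tau\|\varphi\|_\infty+\tau\sum_{k=0}^{n-1}\operatorname{osc}_\varphi(2^{-k}).$$

**Lemma 4.1.** *If $y$ traces $(x,n)$, then*
$$D(e_n(x),e_n(y))\le2\tau/n,\qquad|S_n\varphi(x)-S_n\varphi(y)|\le E_n.$$
*Moreover, $S_m\varphi\le E_n$ on $X$ for $0\le m\le n$.*

*Proof.* List the distances $d(T^jx,T^jy)$, $j<n$, in decreasing order. For $k\ge0$, those with ranks $\tau k+1,\dots,\tau(k+1)$ are at most $2^{-k}$. This gives the first two inequalities.

If $m<\tau$, the last inequality is clear. Otherwise (H3) gives a point $y=T^my$ tracing $(x,m)$. Since $\beta(\varphi)=0$, we have $S_m\varphi(y)\le0$. Hence $S_m\varphi(x)\le E_m\le E_n$. ∎

The next lemma follows the usual proof of entropy density (compare [PS]). The additional point is the lower bound (i).

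**Lemma 4.2.** *Let $\mu\in M_{\max}(\varphi)$, let $\varepsilon>0$, and let $U\subset X$ be nonempty and open. There is $c\ge0$ such that, for every large $n$, there is a compact set $Y$ with $TY\subset Y$ and the following properties.*

* *(i) $S_m\varphi\ge-8E_n-c$ on $Y$ for $1\le m\le n$.*
* *(ii) Every $\nu\in M(Y)$ satisfies $D(\nu,\mu)<\varepsilon$ and $\nu(U)>0$.*
* *(iii) $Y$ contains infinitely many periodic orbits, and carries an ergodic measure of entropy greater than $\max\{0,h(\mu)-\varepsilon\}$.*

*Proof.* **Step 1: constants.** Apply the strong law of large numbers to independent samples from the ergodic decomposition of $\mu$. This gives ergodic maximizing measures $\mu_1,\dots,\mu_q$ whose average $\bar\mu$ satisfies
$$D(\bar\mu,\mu)<\varepsilon/4,\qquad h(\bar\mu)>h(\mu)-\varepsilon/4.$$
By (H1), choose a periodic point $u\in U$ and periodic points $v,v'$ on different orbits. Using (S2), fix $k\ge1$ so large that:

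* the closed $2^{-k}$-ball about $u$ lies in $U$;
* the orbits of $v$ and $v'$ are more than $3\cdot2^{-k}$ apart;
* $\liminf_n\frac1n\log N_{\mu_i}(n,7\cdot2^{-k})>h(\mu_i)-\varepsilon/4$ for each $i$.

Let $\ell$ be $2\tau k+1$ times the period of $u$. Every point tracing $(u,\ell)$ visits $U$.

Call $x,x'$ *$n$-far* if $d(T^jx,T^jx')>3\cdot2^{-k}$ for more than $2\tau k$ values of $j\in[0,n)$. In that case, if $y$ traces $(x,n)$ and $y'$ traces $(x',n)$, then
$$d(T^jy,T^jy')>2^{-k}\quad\text{for some }j<n.\tag{4}$$
The points $v$ and $v'$ are $\ell$-far.

**Step 2: good segments.** Let
$$W_i=\{x:S_n\varphi(x)\ge-E_n,\ D(e_n(x),\mu_i)\le\varepsilon/4\}.$$
The function $E_n-S_n\varphi$ is nonnegative and has $\mu_i$-integral $E_n$. By Markov's inequality, $\mu_i\{S_n\varphi<-E_n\}\le1/2$. Together with the ergodic theorem, this gives $\mu_i(W_i)\ge1/4$ for large $n$.

Let $\Gamma_i\subset W_i$ be a maximal set of pairwise $n$-far points. It is finite by compactness. Fix a cover of $X$ by $N_0$ sets of diameter at most $2^{-k}$, and assume $n\ge2\tau k$. By maximality, we can attach to each $x\in W_i$ the following data:

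* a point $z\in\Gamma_i$;
* a set $J\subset[0,n)$ of $2\tau k$ times, outside which $d(T^jx,T^jz)\le3\cdot2^{-k}$;
* for each $j\in J$, a member of the cover containing $T^jx$.

Two points with the same data stay within $6\cdot2^{-k}$ of each other for $n$ steps. Hence
$$N_{\mu_i}(n,7\cdot2^{-k})\le|\Gamma_i|\,(nN_0)^{2\tau k}.$$
For large $n$ it follows that $\log|\Gamma_i|\ge n(h(\mu_i)-\varepsilon/2)$.

**Step 3: the set $Y$.** A *block* is a list
$$(x_1,n),\dots,(x_q,n),(u,\ell),(w,\ell),\qquad x_i\in\Gamma_i,\quad w\in\{v,v'\}.$$
Its length is $p=qn+2\ell$. A point traces a block if it traces these segments consecutively. Let $\Lambda$ be the set of $y$ such that $T^{ap}y$ traces some block for every integer $a\ge0$.

Tracing is a closed condition and there are finitely many blocks. So $\Lambda$ is compact, and $T^p\Lambda\subset\Lambda$. Put $Y=\bigcup_{j<p}T^j\Lambda$.

*Proof of (iii).* By (H3), each sequence of $a$ blocks is traced by a fixed point of $T^{ap}$, and this point lies in $\Lambda$. By (4), different sequences give $(ap,2^{-k})$-separated points. Thus $Y$ has infinitely many periodic points, and
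$$h_{\rm top}(T|_Y)\ge\frac1p\log\Big(2\prod_i|\Gamma_i|\Big).$$
The right side is positive. It is also at least $(qn/p)(h(\bar\mu)-\varepsilon/2)$, which exceeds $h(\mu)-\varepsilon$ for large $n$. The variational principle gives the required ergodic measure.

*Proof of (ii).* For $y\in\Lambda$ and large $n$, Lemma 4.1 gives
$$D(e_p(y),\mu)\le\frac{2\ell}p+\frac{2\tau}n+\frac\varepsilon4+\frac\varepsilon4\le\frac{3\varepsilon}4.$$
By convexity, the same bound holds for every limit of empirical measures of a point of $Y$. It therefore holds for all ergodic measures in $M(Y)$, and hence on all of $M(Y)$. Also $Y\subset\bigcup_jT^{-j}U$, so every $\nu\in M(Y)$ has $\nu(U)>0$.

*Proof of (i).* If $y$ traces $(x_i,n)$ with $x_i\in\Gamma_i$, then $S_n\varphi(y)\ge-2E_n$. By Lemma 4.1, any prefix and any suffix of this sum are each at most $E_n$. So the sum over any subinterval is at least $-4E_n$.

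Along an orbit in $Y$, a time interval of length at most $n$ meets at most two of the segments $(x_i,n)$, and contains at most $2\ell$ other times. Thus (i) holds with $c=2\ell\|\varphi\|_\infty$, which does not depend on $n$. ∎

## 5. From finite-dimensional simplices to all simplices

Call a Banach space $\mathfrak B$, continuously included in $C(X)$, *flexible* if it has the following two properties.

* **(F1)** The functions that have a maximizing measure of positive entropy are dense in $\mathfrak B$.
* **(F2)** Let $\varphi\in\mathfrak B$, let $\mu_1,\dots,\mu_r\in M_{\max}(\varphi)$ (repetitions are allowed), and let $0<s_j<h(\mu_j)$. Let $U\subset X$ be nonempty and open, and let $\varepsilon>0$. Then there are $\psi\in\mathfrak B$ with $\|\psi-\varphi\|_{\mathfrak B}<\varepsilon$ and linearly independent $\nu_1,\dots,\nu_r\in M_{\max}(\psi)$ such that
$$D(\nu_j,\mu_j)<\varepsilon,\qquad h(\nu_j)=s_j,\qquad\nu_j(U)>0,$$
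and every element of $M_{\max}(\psi)$ is at distance less than $\varepsilon$ from $\operatorname{conv}\{\mu_1,\dots,\mu_r\}$.

**Proposition 5.1.** *If $(X,T)$ is hyperbolic-like and $\omega$ is not Dini, then $c^\omega$ is flexible.*

*Proof.* Let $\varphi\in c^\omega$. After subtracting a constant, we may assume $\beta(\varphi)=0$. Since $\operatorname{osc}_\varphi=o(\omega)$ and $A_n\to\infty$, we have $E_n=o(A_n)$. By Lemma 4.1, Proposition 3.2 applies with $R_n=8E_n+c$ for any constant $c\ge0$. Applying it to a set from Lemma 4.2 proves (F1).

For (F2), decrease $\varepsilon$ so that $h(\mu_j)-\varepsilon>s_j$ for all $j$. Apply Lemma 4.2 to each $\mu_j$, and let $c$ be the largest of the resulting constants. For one common large $n$ we obtain sets $Y_1,\dots,Y_r$. Proposition 3.2, applied to their union, gives $\psi$ with $\|\psi-\varphi\|_\omega<\varepsilon$ and
$$M_{\max}(\psi)=M\Big(\bigcup_jY_j\Big)=\operatorname{conv}\bigcup_jM(Y_j).$$
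The second equality holds because each ergodic measure on the union is carried by some $Y_j$. By Lemma 4.2(ii), each element of this set is at distance less than $\varepsilon$ from $\operatorname{conv}\{\mu_j\}$.

By Lemma 4.2(iii), choose pairwise distinct periodic orbit measures $\rho_j\in M(Y_j)$, and ergodic measures $\alpha_j\in M(Y_j)$ with $h(\alpha_j)>s_j$. Put
$$\nu_j=t_j\alpha_j+(1-t_j)\rho_j,\qquad t_j=s_j/h(\alpha_j)\in(0,1).\tag{5}$$
Then $h(\nu_j)=s_j$. Since $\nu_j\in M(Y_j)$, also $D(\nu_j,\mu_j)<\varepsilon$ and $\nu_j(U)>0$. The $\alpha_j$ have no atoms and the $\rho_j$ have disjoint finite supports, so the $\nu_j$ are linearly independent. ∎

We now pass to a limit. Realizing simplices and entropy functions by successive approximation goes back to Downarowicz [Do] and Downarowicz–Serafin [DS], who construct a system with the given data. Here the system is fixed, and the data must occur as a maximizing face within a given open set of functions.

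**Lemma 5.2.** *Let $(K,\eta)$ be an entropy simplex with a compatible metric $d_K$, and let $H>\max\eta$. For $k\ge0$ there are finite-dimensional simplices $\Delta_k$, continuous affine surjections $\pi_k:K\to\Delta_k$, and affine functions $\eta_k$ on $\Delta_k$ such that:*

* *$\Delta_0$ is a point and $\eta_0=H$;*
* *$\pi_k$ is the composition of $\pi_{k+1}$ with an affine map;*
* *the supremum of the diameters of the fibres of $\pi_k$ tends to $0$;*
* *at every point of $K$, the sequence $\eta_k\circ\pi_k$ decreases strictly to $\eta$.*

*Proof.* By (S3), regard $K$ as an inverse limit inside a product of Euclidean spaces, with projections $\pi_k$. The fibre diameters tend uniformly to $0$ by compactness. Let $\mathcal A$ be the set of functions $a\circ\pi_k$ with $a$ affine and $k$ arbitrary. It contains the restrictions to $K$ of all continuous affine functions on the product.

The set $\{(z,t):t\le\eta(z)\}$ is closed and convex. Its complement $\Omega$ in $K\times\mathbb R$ is also convex. By the Hahn–Banach theorem, every nonempty compact convex subset of $\Omega$ lies strictly above the graph of some $g\in\mathcal A$ with $g>\eta$. The separating hyperplane is a graph because it separates two points with the same first coordinate.

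Apply this first to single points. By the Lindelöf property of $\Omega$, there are $g_i'\in\mathcal A$, $i\ge1$, with $g_i'>\eta$ and $\inf_ig_i'=\eta$.

Put $g_0=H$, and apply the separation statement inductively to the convex hull of the graphs of $g_{i-1}$ and $g_i'$. We obtain $g_i\in\mathcal A$ with
$$\eta<g_i<\min\{g_{i-1},g_i'\}.$$
Pass to a subsequence of the projections so that $g_k=\eta_k\circ\pi_k$, and let $\Delta_0$ be a point. ∎

**Proposition 5.3.** *If $h$ is finite and upper semicontinuous, then every flexible space is universal.*

*Proof.* Let $\mathcal U\subset\mathfrak B$ be nonempty and open. By (F1), $h^*(\mathcal U)>0$. Let $(K,\eta)$ be an entropy simplex with $\max\eta<h^*(\mathcal U)$. Choose $\varphi_0\in\mathcal U$ and $\mu_0\in M_{\max}(\varphi_0)$ with $h(\mu_0)>\max\eta$. Apply Lemma 5.2 with $H=h(\mu_0)$.

**A complete space of pairs.** Let $\mathcal Z$ be the set of pairs $(\varphi,f)$ with $\varphi\in\mathfrak B$ and $f:K\to M_{\max}(\varphi)$ continuous and affine. By (S1), $\mathcal Z$ is complete in the metric
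$$\|\varphi-\varphi'\|_{\mathfrak B}+\max_zD(f(z),f'(z)).$$
Say that a pair has *level $k$* if $f=\iota\circ\pi_k$, where $\iota:\Delta_k\to M$ is affine and injective and $h\circ\iota=\eta_k$. The pair $(\varphi_0,f_0)$ with $f_0\equiv\mu_0$ has level $0$.

Let $(U_k)_{k\ge1}$ be a base of nonempty open subsets of $X$. Choose $r_k\to0$ with $r_k$ greater than the diameter of every fibre of $\pi_k$. Let $\mathcal O_k$ be the set of pairs in $\mathcal Z$ satisfying:

* (O1) $f(z)\ne f(z')$ whenever $d_K(z,z')\ge r_k$;
* (O2) $D(\nu,f(K))<1/k$ for all $\nu\in M_{\max}(\varphi)$;
* (O3) $f(z)(U_k)>0$ for all $z$;
* (O4) $h(f(z))<\eta_k(\pi_kz)+1/k$ for all $z$.

The set $\mathcal O_k$ is open. Indeed, (O1) is an open condition by compactness, and (O2) is open by compactness and (S1). Conditions (O3) and (O4) say that the compact graph of $f$ lies in a certain subset of $K\times M$. That subset is open because $\nu\mapsto\nu(U_k)$ is lower semicontinuous and $h$ is upper semicontinuous.

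**Claim.** *Every pair $(\varphi,f)$ of level $k-1$ is a limit of pairs of level $k$ that lie in $\mathcal O_k$.*

Let $v_1,\dots,v_r$ be the vertices of $\Delta_k$, and choose $z_j\in\pi_k^{-1}(v_j)$. Put $\mu_j=f(z_j)$ and $s_j=\eta_k(v_j)$. Then
$$0\le\eta(z_j)<s_j<\eta_{k-1}(\pi_{k-1}z_j)=h(\mu_j).$$
Apply (F2) with $U=U_k$ and any $\varepsilon<1/(2k)$, obtaining $\psi$ and $\nu_1,\dots,\nu_r$.

The map $f$ factors affinely through $\pi_k$. So if $\pi_kz=\sum t_jv_j$ in barycentric coordinates, then $f(z)=\sum t_j\mu_j$. In particular, $f(K)=\operatorname{conv}\{\mu_j\}$. Define $f'(z)=\sum t_j\nu_j$.

The pair $(\psi,f')$ is within $2\varepsilon$ of $(\varphi,f)$. It has level $k$, by linear independence and the affinity of entropy. This gives (O1) and (O4). Condition (O3) holds because each $\nu_j(U_k)>0$. Finally, every element of $M_{\max}(\psi)$ is within $\varepsilon$ of $f(K)$, hence within $2\varepsilon<1/k$ of $f'(K)$. This gives (O2) and proves the claim.

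**The limit.** Take a closed ball about $(\varphi_0,f_0)$, of positive radius, whose first coordinates all lie in $\mathcal U$. By the claim, we can choose inside it a nested sequence of closed balls with positive radii tending to $0$, such that the $k$-th ball lies in $\mathcal O_k$ and is centred at a pair $(\varphi_k,f_k)$ of level $k$. Their common point $(\varphi,f)$ lies in every $\mathcal O_k$, and $\varphi\in\mathcal U$.

By (O1), $f$ is injective. By (O2), $f(K)=M_{\max}(\varphi)$. So $f$ is an affine homeomorphism onto $M_{\max}(\varphi)$. By (O3), every $f(z)$ has full support. By (O4), $h(f(z))\le\eta(z)$. Upper semicontinuity gives the reverse inequality:
$$h(f(z))\ge\limsup_kh(f_k(z))=\lim_k\eta_k(\pi_kz)=\eta(z).$$
Thus $\varphi$ realizes $(K,\eta)$. ∎

By taking the first ball small, one can also place the whole of $M_{\max}(\varphi)$ in any prescribed neighbourhood of $\mu_0$.

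## 6. Proof of Theorem 1

**(a)⇒(b).** Combine Propositions 5.1 and 5.3.

**(b)⇒(c).** Given a nonempty open set $\mathcal U$, realize in it the simplex of probability measures on $[0,1]$, with $\eta\equiv h^*(\mathcal U)/2$. Since $M_{\max}(\varphi)$ is a face of $M$, its extreme points are ergodic.

**(c)⇒(d)** is immediate.

The two remaining assertions are versions of the classical locking argument [YH, Bou, BZ]. Fix a periodic orbit $O$ of period $p$, with invariant measure $\mu_O$. Let $\lambda\ge2$ be a Lipschitz constant for $T$.

**(d)⇒(a).** Suppose that $\omega$ is Dini. Choose $0<r\le\varepsilon_0$ such that distinct points of $O$ are more than $(1+\lambda)r$ apart. Put $V=\{x:\operatorname{dist}(x,O)>r\}$.

If $x,Tx,\dots,T^{n-1}x$ all lie outside $V$, induction gives a single $z\in O$ with $d(T^jx,T^jz)\le r$ for all $j<n$. Let $g\in C^\omega$ and $\tilde g=g-\mu_O(g)$. By (H2),
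$$|S_n\tilde g(x)|\le2p\|g\|_\infty+2|g|_\omega\sum_{i\ge0}\omega(\min\{1,C_0\theta^i\})\le c\|g\|_\omega.$$
The Dini condition makes the series finite, and $c$ does not depend on $x$, $n$ or $g$.

Cutting an arbitrary orbit at its visits to $V$, we obtain
$$S_n\tilde g\le(c+2)\|g\|_\omega\,(1+S_n\mathbf 1_V)\quad\text{on }X.$$
Integrate against $\nu\in M$, divide by $n$, and let $n\to\infty$. This gives
$$\nu(g)-\mu_O(g)\le(c+2)\|g\|_\omega\,\nu(V)\le\frac{c+2}{r}\,\|g\|_\omega\,\nu(\operatorname{dist}(\cdot,O)).$$
So $\mu_O$ is the unique maximizing measure of $-\operatorname{dist}(\cdot,O)+g$ whenever $\|g\|_\omega<r/(c+2)$. Since $\operatorname{dist}(\cdot,O)\in c^\omega$, statement (d) fails.

**The space $C^\omega$.** Let $\omega$ be any modulus, and put $\chi=\omega(\operatorname{dist}(\cdot,O))$. By subadditivity of $\omega$, we have $\chi\in C^\omega$. Comparing the orbit of $x$ with that of a nearest point of $O$, and using concavity, gives
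$$\tfrac1pS_pg(x)-\mu_O(g)\le\lambda^p|g|_\omega\,\chi(x).$$
Thus $\nu(g)-\mu_O(g)\le\lambda^p|g|_\omega\,\nu(\chi)$ for all $\nu\in M$. So $-\chi+g$ is uniquely maximized by $\mu_O$ whenever $\|g\|_\omega<\lambda^{-p}$. ∎

## 7. The uniform norm

The following lemma holds for every continuous $T$. It is a quantitative form of Jenkinson's theorem in (S5). Related convexity arguments appear in [Mo10, Sh, HLT].

**Lemma 7.1.** *Let $\varphi\in C(X)$ and $\gamma>0$. Let $\mathcal E\subset M_e$ be nonempty and compact, with $\mu(\varphi)\ge\beta(\varphi)-\gamma$ for all $\mu\in\mathcal E$. Then there is $\psi\in C(X)$ with*
$$\|\psi-\varphi\|_\infty\le3\gamma,\qquad M_{\max}(\psi)=\overline{\operatorname{conv}}\,\mathcal E,\qquad M_{\max}(\psi)\cap M_e=\mathcal E.$$

*Proof.* By (S5), the set $F=\overline{\operatorname{conv}}\,\mathcal E$ equals $M_{\max}(\chi)$ for some $\chi\in C(X)$. So $F$ is a closed face. By Milman's converse to the Krein–Milman theorem, $F\cap M_e=\mathcal E$.

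Put $a(\mu)=\beta(\varphi)-\mu(\varphi)\ge0$. Since $F$ is a closed face, $a\mathbf 1_F$ is convex and upper semicontinuous. It is bounded above by the continuous concave function $\min\{a,\gamma\}$. By (S4) and (S5), there is $g\in C(X)$ with
$$a(\mu)\mathbf 1_F(\mu)\le\mu(g)\le\min\{a(\mu),\gamma\}\qquad(\mu\in M).$$
We have $\|S_ng/n\|_\infty\to\max_{\mu\in M}|\mu(g)|\le\gamma$. Replacing $g$ by $S_ng/n$ for large $n$, we may assume $\|g\|_\infty\le2\gamma$.

Now $\mu(\varphi+g)\le\beta(\varphi)$ on $M$, with equality on $F$. Take $\psi=\varphi+g+t\chi$, with $t>0$ and $t\|\chi\|_\infty\le\gamma$. ∎

**Proof of Theorem 2.** Assume (a). The set $M_e$ is a $G_\delta$ in $M$, so it is Polish. For $\varphi\in C(X)$ and $\gamma>0$, the set
$$\{\mu\in M_e:\mu(\varphi)>\beta(\varphi)-\gamma\}$$
is nonempty and open in $M_e$. It is therefore a nonempty Polish space without isolated points, and so it contains a Cantor set. Lemma 7.1 gives (b). Clearly (b) implies (c).

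Suppose that (a) fails, so that $V\cap M_e=\{\mu\}$ for some open $V\subset M$. The set $\{\varphi:M_{\max}(\varphi)\subset V\}$ is open by (S1) and nonempty by (S5). For $\varphi$ in this set, the only extreme point of $M_{\max}(\varphi)$ is $\mu$. Hence $M_{\max}(\varphi)=\{\mu\}$, and (c) fails. ∎

Shinoda's hypothesis implies (a). Condition (a) also covers systems for which $M_e$ is totally disconnected, such as the minimal Toeplitz systems from [Do] whose ergodic measures form a Cantor set.

**Proof of Theorem 3.** By Proposition 5.3, it suffices to show that $C(X)$ is flexible.

For (F1), mix a $\varphi$-maximizing measure with a small multiple of a measure of positive entropy. Entropy density then gives ergodic measures of positive entropy whose $\varphi$-integrals are arbitrarily close to $\beta(\varphi)$. Apply Lemma 7.1 with $\mathcal E$ a single such measure.

For (F2), note that the ergodic measures, the zero-entropy measures and the fully supported measures each form a dense $G_\delta$ in $M$. For the last set, density follows by mixing with one fully supported measure. The intersection $\mathcal G$ of the three sets is therefore dense. Since $M$ is convex and not a point, $\mathcal G$ meets every nonempty open set in infinitely many points.

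Consider the neighbourhoods
$$V_j=\{\nu\in M:D(\nu,\mu_j)<\varepsilon,\ \nu(\varphi)>\beta(\varphi)-\varepsilon/4\}.$$
Choose pairwise distinct $\rho_j\in\mathcal G\cap V_j$, and ergodic $\alpha_j\in V_j$ with $h(\alpha_j)>s_j$. Lemma 7.1 gives $\psi$ with $\|\psi-\varphi\|_\infty<\varepsilon$ and
$$M_{\max}(\psi)=\operatorname{conv}\{\alpha_1,\rho_1,\dots,\alpha_r,\rho_r\}.$$
Define $\nu_j$ by (5). Distinct ergodic measures are linearly independent, and $\rho_j$ occurs only in $\nu_j$. So the $\nu_j$ are linearly independent. The other requirements of (F2) follow from the convexity of $D$, the affinity of $h$, and the full support of $\rho_j$. ∎

**Scope of Theorem 3.** Hyperbolic-like systems satisfy its hypotheses. Lemma 4.2 with $\varphi=0$ gives positive entropy, entropy density, and density of periodic orbit measures. Condition (H1) gives a fully supported invariant measure.

For the subshifts in [STY1, Theorem B], positive entropy and entropy density are assumed, and that theorem supplies fully supported measures. By [STY1, Theorem A(a)], a dense set of functions has only zero-entropy maximizing measures. By (S5) and (S1), every ergodic measure is then a limit of zero-entropy measures. Since ergodic measures are dense, so are zero-entropy measures.

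**Proof of Corollary 4.** Every nonempty Polish space is homeomorphic to the set of extreme points of a metrizable Choquet simplex (Choquet; see [Ha]). Realizing this simplex with a small positive constant $\eta$ proves part 1.

For part 2, let $K$ be the simplex of probability measures on $[0,1]$, and take $\eta(z)=c\int(1+t)\,dz(t)$ with $c>0$ small.

For part 3, taking $K$ to be a point and $\eta=0$ shows that the set in question is dense. With $(U_k)$ as in §5, this set is the intersection over $k$ of the sets
$$\big\{\varphi:\ \operatorname{diam}M_{\max}(\varphi)<1/k,\ \ M_{\max}(\varphi)\subset\{\nu:h(\nu)<1/k,\ \nu(U_k)>0\}\big\}.$$
These sets are open by (S1). ∎
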